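\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title{A numerical criterion for Schur roots and non-crossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\def\Ga{\Gamma}
\def\e{\varepsilon}
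\def\C{{\mathsf C}}
\def\bbZ{{\mathbb Z}}
\def\bbR{{\mathbb R}}

\begin{document}

\begin{abstract}
We characterise the Schur roots of an acyclic quiver, and the non-crossing partitions of a symmetrisable Weyl group, by a numerical test. One reduces a root by simple reflections and replaces each reflection by a Burau matrix or its inverse, according to a sign read off from the Euler form. This recognises non-crossing partitions in polynomial time, uniformly in the group. By contrast, computing the absolute length is NP-complete for one fixed group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a vector is a root of a quiver can be decided by applying simple reflections until its height stops decreasing. The Schur roots, which govern the decomposition of a general representation, are more elusive. They depend on the orientation and are not permuted by the Weyl group. Kac proposed a description in terms of the Euler form \cite{Ka1982}, but Le Bruyn found counterexamples \cite{LB1986}. The known procedures, due to Schofield \cite{Sc1992} and Derksen--Weyman \cite{DW2002}, work by recursion on subdimension vectors or by mutating sequences of roots.

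Hubery and Krause showed that the real Schur roots of a hereditary algebra correspond to the reflections among the non-crossing partitions of its Weyl group \cite{HK2016}. They point out in \cite[Section~6]{HK2016} that recognising non-crossing partitions seems hard, and give a procedure which calls the Derksen--Weyman algorithm repeatedly in successive perpendicular categories. We show that the ordinary reduction of a root by simple reflections already contains the answer.

Let $(\Ga,E)$ be a generalised Cartan lattice, with basis $E=(e_1,\ldots,e_n)$, Weyl group $W$ and Coxeter element $c=s_1\cdots s_n$. Fix a real number $q>0$ with $q\ne1$, for instance $q=2$, and deform the simple reflections to the Burau matrices
\[ T_i(x) := x-\frac{\langle x,e_i\rangle+q\langle e_i,x\rangle}{\langle e_i,e_i\rangle}\,e_i \qquad (x\in\Ga\otimes\bbR). \]
For a positive real root $a$ choose simple reflections $s_{i_1},\ldots,s_{i_m}$ which, applied in this order, lower its height at each step and take it to a simple root $e_j$. Set
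\[ \beta_k := s_{i_1}\cdots s_{i_{k-1}}(e_{i_k}) \quad\text{and}\quad \theta_a(x) := \langle a,x\rangle-\langle x,a\rangle. \]

\begin{thm}\label{th:intro-real}
Let $\e_k$ be the sign of $\theta_a(\beta_k)$. Then $a$ is a real Schur root if and only if all $\e_k$ are non-zero and
\[ T_{i_m}^{\e_m}\cdots T_{i_1}^{\e_1}(a)\in\bbR e_j. \]
\end{thm}

A different choice of signs tests whether the exceptional module of class $a$ is semistable for a given weight (Theorem~\ref{th:test}). This has three consequences. It singles out the real exceptional sequences among the numerical ones (Corollary~\ref{co:sequences}). For a quiver, it describes the imaginary Schur roots (Theorem~\ref{th:imaginary}). Finally, it yields the following result (Theorem~\ref{th:nc} and Corollary~\ref{co:poly}).

\begin{thm}\label{th:intro-nc}
Given $w\in W$, the test marks certain letters in reduced words for $w$ and $w^{-1}c$. The element $w$ is a non-crossing partition if and only if exactly $n$ letters are marked in total and deleting them turns both words into words for the identity. This can be decided in time polynomial in the size of the Gram matrix of $E$ and the length of a word for $w$.
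\end{thm}

For a fixed lattice, Dyer's deletion formula for the absolute length \cite{Dy2001} already gives a polynomial algorithm, by trying all choices of $n$ letters. Theorem~\ref{th:intro-nc} names the letters to be deleted, and so removes the rank from the exponent. Nothing comparable can be expected for the whole absolute order.

\begin{thm}\label{th:intro-np}
There is a generalised Cartan lattice, with right-angled Weyl group $W$, for which deciding $\ell(w)\le r$ from a word for $w\in W$ and an integer $r$ is NP-complete. Deciding $t\le w$, for a reflection $t$, is NP-hard under Turing reductions.
\end{thm}

The proof of Theorem~\ref{th:intro-real} uses preprojective algebras \cite{DR1980}. Their reflection functors and the effect of these on stability are due to Baumann--Kamnitzer \cite{BK2012} and Sekiya--Yamaura \cite{SY2013}. The construction of stable objects by signed reflections appears in the work of Bapat--Deopurkar--Licata \cite{BDL2023} and, for species, of Dana--Speyer--Thomas \cite{DST2023}. The grading given by the orientation was related to non-crossing partitions in Dynkin type by Licata--Queffelec \cite{LQ2021}, and the weight $\theta_a$ is Schofield's \cite{Sc1992}. Our observation is that stability allows one to detect, from a single value of the graded dimension vector, whether the stable module is a module over the hereditary algebra. We include proofs of the facts about reflection functors that we use.

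The results are limited to recognition. They do not settle the structural problems about these posets, such as the lattice property (see \cite{Go2026}). Nor do they cover non-crystallographic groups, to which the Hurwitz transitivity of \cite{HK2016} has recently been extended \cite{We2026}. Running times refer to word length, not to the number of digits of a root.

\section{Cartan lattices and hereditary algebras}

In this section we fix notation and recall what we need from \cite{HK2016}.

\subsection*{Roots and inversions}

A \emph{generalised Cartan lattice} $(\Ga,E)$ is a free abelian group with basis $E=(e_1,\ldots,e_n)$ and an integral bilinear form satisfying the following conditions. The numbers $d_i:=\langle e_i,e_i\rangle$ are positive. For $i<j$ we have $\langle e_j,e_i\rangle=0$, and $d_{ij}=d_{ji}:=-\langle e_i,e_j\rangle$ is a non-negative multiple of both $d_i$ and $d_j$.

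We write $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ and $s_a(x)=x-2\frac{(x,a)}{(a,a)}a$. The \emph{Weyl group} $W$ is generated by the $s_i:=s_{e_i}$. The \emph{real roots} form the set $\Phi=WE$, and each is positive or negative. The Coxeter length of $w$ is denoted by $|w|$. The \emph{absolute length} $\ell(w)$ is the least number of reflections with product $w$, and $v\le w$ means $\ell(v)+\ell(v^{-1}w)=\ell(w)$. The \emph{non-crossing partitions} are the elements $w\le c$. We have $\ell(c)=n$, and $w\le c$ implies $w^{-1}c\le c$.

The \emph{inversions} of $w$ form the set $N(w)=\{\gamma\in\Phi\mid\gamma>0>w^{-1}\gamma\}$. Given a reduced word $w=s_{i_1}\cdots s_{i_m}$, they are the roots $s_{i_1}\cdots s_{i_{k-1}}(e_{i_k})$, one for each letter. Their sum $\delta(w)$ satisfies $\delta(ws_i)=\delta(w)+w(e_i)$, and hence
\begin{equation}\label{eq:cocycle}
\delta(vw)=\delta(v)+v\delta(w) \quad\text{for all }v,w\in W.
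\end{equation}
In particular $s_a\delta(s_a)=-\delta(s_a)$. So for a positive real root $a$, the vector $\delta(s_a)$ is a positive integer multiple of $a$.

Let $a$ be a positive root, real or imaginary \cite[Chapter~5]{Ka1990}. A \emph{descent} of $a$ is a sequence $(i_1,\ldots,i_m)$ such that the roots $a_0:=a$ and $a_k:=s_{i_k}(a_{k-1})$ are positive and $(a_{k-1},e_{i_k})>0$ for all $k$. We require that it cannot be prolonged. Thus $a_m$ is simple if $a$ is real, and $(a_m,e_i)\le0$ for all $i$ if $a$ is imaginary. The \emph{roots of the descent} are $\beta_k:=s_{i_1}\cdots s_{i_{k-1}}(e_{i_k})$.

\begin{lem}\label{le:depth}
Every descent of a positive real root $a$ has length $(|s_a|-1)/2$.
\end{lem}

\begin{proof}
Suppose that $a\ne e_i$ and $(a,e_i)>0$. Then $s_a(e_i)$ is a negative root different from $-e_i$, so $s_is_a(e_i)$ is negative as well. Hence $|s_is_as_i|=|s_is_a|-1=|s_a|-2$. Now use induction.
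\end{proof}

\subsection*{Hereditary algebras}

We realise the lattice by an algebra in one of two ways.

In general, let $k$ be a finite field. Let $k_i$ and $k_{ij}=k_{ji}$ be its extensions of degrees $d_i$ and $d_{ij}$ in a fixed algebraic closure, the latter for $d_{ij}\ne0$. If all $d_i$ equal $1$, we may instead take any field $k$, with $k_i=k$ and $k_{ij}$ the product of $d_{ij}$ copies of $k$.

In both cases $k_{ij}$ is a commutative $k_i$-algebra with non-degenerate trace form. Let $A$ be the hereditary algebra whose modules consist of $k_i$-vector spaces $M_i$ and $k_j$-linear maps $k_{ij}\otimes_{k_i}M_i\to M_j$ for $i<j$. In the second case $A$ is the path algebra of a quiver. All modules are finite dimensional. Setting $[M]:=\sum_i(\dim_{k_i}M_i)e_i$, we have
\[ \langle[M],[N]\rangle=\dim_k\Hom_A(M,N)-\dim_k\Ext^1_A(M,N). \]

A module $X$ is \emph{rigid} if $\Ext^1_A(X,X)=0$, and \emph{exceptional} if it is also indecomposable. In the latter case $\End_A(X)$ is a division algebra \cite[Lemma~4.2]{HK2016}, and $[X]$ is called a \emph{real Schur root}.

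A sequence of exceptional modules is \emph{exceptional} if $\Hom_A(X_j,X_i)$ and $\Ext^1_A(X_j,X_i)$ vanish for $i<j$. A sequence of real roots is \emph{exceptional} if $\langle a_j,a_i\rangle=0$ for $i<j$. It is a \emph{real exceptional sequence} if it is a subsequence of such a sequence which is a basis of $\Ga$. We write $\mathcal X^\perp$ for the category of modules $Y$ with $\Hom_A(X,Y)=0=\Ext^1_A(X,Y)$ for all $X\in\mathcal X$.

\begin{thm}[{Hubery--Krause \cite[Sections 3--5 and Theorem~A.4]{HK2016}}]\label{th:HK}
\leavevmode
\begin{enumerate}
\item Taking classes gives a bijection between the isomorphism classes of exceptional sequences in $\mod A$ and the real exceptional sequences of positive roots.
\item Each $w\le c$ determines a full subcategory $\C(w)\subseteq\mod A$, closed under kernels, cokernels and extensions and equivalent to the module category of a hereditary algebra. The classes of its simple objects form an exceptional sequence $F=(f_1,\ldots,f_r)$, with $r=\ell(w)$ and $w=s_{f_1}\cdots s_{f_r}$. Moreover, $\C(w)=\C(w^{-1}c)^\perp$.
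\item The pair $(\bbZ F,F)$ is a generalised Cartan lattice. The subgroup of $W$ generated by the $s_{f_i}$ acts faithfully on $\bbZ F$ as its Weyl group. \qed
\end{enumerate}
\end{thm}

\subsection*{Stability}

A \emph{weight} is a linear form $\theta\colon\Ga\to\bbR$, and we write $\theta(M)$ for $\theta([M])$. A non-zero module $M$ with $\theta(M)=0$ is \emph{$\theta$-semistable} if $\theta(U)\le0$ for all submodules $U$. It is \emph{$\theta$-stable} if the inequality is strict for $0\ne U\ne M$. Every non-zero endomorphism of a stable module is invertible.

\begin{lem}\label{le:weights}
\leavevmode
\begin{enumerate}
\item An exceptional module $X$ of class $a$ is $\theta_a$-stable.
\item Let $R$ be rigid and $Y\ne0$. Then $Y\in R^\perp$ if and only if $Y$ is semistable for the weight $\langle[R],-\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\ne U\subsetneq X$. Since $A$ is hereditary we have $\Ext^1_A(U,X)=0$, so $\langle[U],a\rangle>0$. Since $\End_A(X)$ is a division algebra we have $\Hom_A(X,U)=0$, so $\langle a,[U]\rangle\le0$.

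(2) If $Y\in R^\perp$, then $\Hom_A(R,U)=0$ for all $U\subseteq Y$, so $Y$ is semistable. Conversely, let $Y$ be semistable and let $U$ be the sum of the images of all maps $R\to Y$. It is a quotient of a direct sum of copies of $R$, so $\Ext^1_A(R,U)=0$. Thus $\dim_k\Hom_A(R,Y)=\langle[R],[U]\rangle\le0$. As $\langle[R],[Y]\rangle=0$, we also get $\Ext^1_A(R,Y)=0$.
\end{proof}

\section{Graded preprojective modules}

We now enlarge $\mod A$ to a category in which one can reflect at every vertex. A grading keeps track of whether a module comes from $A$.

\subsection*{Preprojective modules}

Consider $k_i$-vector spaces $M_i$ together with $k_{ij}$-linear maps
\[ f_{ji}\colon k_{ij}\otimes_{k_i}M_i\longrightarrow k_{ij}\otimes_{k_j}M_j \]
for all ordered pairs $(i,j)$ with $d_{ij}\ne0$. Set $\widetilde M_i:=\bigoplus_jk_{ij}\otimes_{k_j}M_j$, and define $k_i$-linear maps
\[ M_i\xrightarrow{\ \out_i\ }\widetilde M_i\xrightarrow{\ \inn_i\ }M_i \]
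by $\out_i(m)=(f_{ji}(1\otimes m))_j$ and $\inn_i=\sum_j(\tr_{k_{ij}/k_i}\otimes1)f_{ij}$. Giving the maps $f_{ji}$ for all $j$ is equivalent to giving $\out_i$. By non-degeneracy of the trace form, giving the $f_{ij}$ is equivalent to giving $\inn_i$.

We call $M$ a \emph{$\Pi$-module} if $\inn_i\out_i=0$ for all $i$. These are the preprojective relations, up to signs which play no role here. The $A$-modules are precisely the $\Pi$-modules with $f_{ji}=0$ for $j<i$. Classes and stability are defined as before, and
\begin{equation}\label{eq:dim}
([M],e_i)=d_i\,(2\dim_{k_i}M_i-\dim_{k_i}\widetilde M_i).
\end{equation}

A \emph{grading} of $M$ is a $\bbZ$-grading of each $M_i$ such that $f_{ji}$ has degree $0$ for $i<j$ and degree $1$ for $i>j$. We then set
\[ [M]_q:=\sum_{d\in\bbZ}q^d[M^d]\in\Ga\otimes\bbR. \]

\begin{lem}\label{le:homogeneous}
Let $M$ be a graded $\Pi$-module which is $\theta$-stable. The following are equivalent:
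\begin{enumerate}
\item $M$ is an $A$-module.
\item $M$ is concentrated in one degree.
\item $\theta([M]_q)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If the maps of degree $1$ vanish, then each $M^d$ is a direct summand of the indecomposable module $M$. Thus (1) implies (2), and clearly (2) implies (1) and (3).

Each $M^{\ge d}$ is a submodule, and
\[ \theta([M]_q)=(q-1)\sum_dq^{d-1}\theta(M^{\ge d}). \]
All terms of the sum are non-positive, and one of them is negative unless (2) holds. So (3) implies (2).
\end{proof}

\subsection*{Reflections}

Fix a vertex $i$ and a $\Pi$-module $M$ with $\out_i$ injective. Set $\phi:=\out_i\inn_i$, an endomorphism of $\widetilde M_i$. We define $\Sigma_iM$ by replacing $M_i$ with $\Coker\out_i$. The new incoming map is the projection, and the new outgoing map is induced by $\phi$. The maps not involving $i$ are unchanged, and so is $\phi$.

\begin{lem}\label{le:reflect}
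The construction $\Sigma_i$ gives a bijection between the isomorphism classes of $\Pi$-modules with $\out_i$ injective and those with $\inn_i$ surjective. Gradings on $M$ correspond to gradings on $\Sigma_iM$, and
\[ [\Sigma_iM]=s_i[M],\qquad [\Sigma_iM]_q=T_i[M]_q. \]
\end{lem}

\begin{proof}
The relation at $i$ holds for $\Sigma_iM$ because $\Im\phi\subseteq\Im\out_i$. The relation at a neighbour $j$ involves the vertex $i$ only through $f_{ji}f_{ij}$. This map is determined by the $(j,j)$-component $\phi_{jj}$ of $\phi$. Indeed, if $(b)$ and $(b^*)$ are dual bases for the trace form of $k_{ij}$ over $k_i$, then $f_{ji}f_{ij}=\sum_bb\,\phi_{jj}\,b^*$. Thus $\Sigma_iM$ is a $\Pi$-module.

The inverse construction replaces $M_i$ by $\Ker\inn_i$. Its outgoing map is the inclusion and its incoming map is induced by $\phi$.

Now let $M$ be graded. Grade $\widetilde M_i$ by raising the degrees of the summands with $j>i$ by one. The conditions on the maps involving $i$ then say that $\inn_i$ has degree $0$ and $\out_i$ has degree $1$. Both constructions respect these conditions, provided the kernel is graded so that its inclusion has degree $1$. If $[M]_q=\sum_jx_je_j$, then the $i$th coordinate of $[\Sigma_iM]_q$ is
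\[ \sum_{j<i}\frac{d_{ij}}{d_i}x_j+q\sum_{j>i}\frac{d_{ij}}{d_i}x_j-qx_i, \]
and this is the $i$th coordinate of $T_i[M]_q$. The same count with $q=1$ gives $[\Sigma_iM]=s_i[M]$.
\end{proof}

\begin{lem}\label{le:stable}
Let $\theta$ be a weight with $\theta(e_i)>0$, and let $a\ne0$ satisfy $\theta(a)=0$. Then $\Sigma_i$ gives a bijection between the isomorphism classes of $\theta$-stable $\Pi$-modules of class $a$ and those of $\theta s_i$-stable $\Pi$-modules of class $s_i(a)$.
\end{lem}

\begin{proof}
Set $\theta':=\theta s_i$, so $\theta'(e_i)<0$. Note that $a$ is not a multiple of $e_i$. A $\theta$-stable module of class $a$ has no submodule of class $e_i$, so $\out_i$ is injective. Dually, $\inn_i$ is surjective for a $\theta'$-stable module of class $s_i(a)$. It remains to compare the stability of $M$ and $M':=\Sigma_iM$.

Call a family of subspaces $(U_j\subseteq M_j)_{j\ne i}$ \emph{closed} if it is preserved by the maps not involving $i$ and $\phi(\widetilde U_i)\subseteq\widetilde U_i$. A submodule of $M$ is a closed family together with a subspace $U_i$ satisfying
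\[ \inn_i(\widetilde U_i)\subseteq U_i\subseteq\out_i^{-1}(\widetilde U_i). \]
The same holds for $M'$, which has the same closed families.

Given a closed family, let $u$ be the class of its largest extension to a submodule of $M$. Its $i$th coordinate is the dimension of $\widetilde U_i\cap\Im\out_i$. The smallest extension in $M'$ has at $i$ the image of $\widetilde U_i$ in $\Coker\out_i$, so it has class $s_i(u)$. These two extensions maximise $\theta$ and $\theta'$ respectively, and $\theta(u)=\theta'(s_i(u))$.

The zero family and the full family impose no condition on either side, since $\theta(e_i)>0>\theta'(e_i)$. Hence the stability of $M$ and that of $M'$ are both equivalent to $\theta(u)<0$ for all other closed families.
\end{proof}

\begin{prop}\label{pr:stable}
Let $a$ be a positive real root, with a descent $(i_1,\ldots,i_m)$ ending at $e_j$ and having roots $\beta_1,\ldots,\beta_m$. Let $\theta$ be a weight with $\theta(a)=0$, and let $\e_k$ be the sign of $\theta(\beta_k)$. A $\theta$-stable $\Pi$-module $M$ of class $a$ exists if and only if all $\e_k$ are non-zero. In this case $M$ is unique up to isomorphism and admits a grading such that
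\[ T_{i_m}^{\e_m}\cdots T_{i_1}^{\e_1}[M]_q=e_j. \]
\end{prop}

\begin{proof}
We use induction on $m$. The case $m=0$ is clear, so let $m>0$ and $i:=i_1$.

Let $M$ have class $a$. Since $(a,e_i)>0$ and $\inn_i\out_i=0$, formula \eqref{eq:dim} shows that $\out_i$ is not injective or $\inn_i$ is not surjective. So $M$ has a proper submodule or quotient of class $e_i$, and it cannot be stable if $\theta(e_i)=0$.

If $\theta(e_i)>0$, apply Lemma~\ref{le:stable} to $(a,\theta)$. If $\theta(e_i)<0$, apply it to $(s_i(a),\theta s_i)$. In both cases the $\theta$-stable modules $M$ of class $a$ correspond to the $\theta s_i$-stable modules $M'$ of class $s_i(a)$. Gradings correspond by Lemma~\ref{le:reflect}, and $[M']_q=T_i^{\e_1}[M]_q$. The descent $(i_2,\ldots,i_m)$ of $s_i(a)$ has roots $s_i(\beta_k)$, on which $\theta s_i$ has the signs $\e_2,\ldots,\e_m$. So the induction hypothesis applies.
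\end{proof}

\section{Schur roots}

\subsection*{The test}

Let $a$ be a positive real root with a descent as in Proposition~\ref{pr:stable}, and let $\theta$ be a weight. Define $\e_k$ to be the sign of $\theta(\beta_k)$ if this is non-zero, and the sign of $\theta_a(\beta_k)$ otherwise. We say that $a$ is \emph{$\theta$-admissible} if $\theta(a)=0$, all $\e_k$ are non-zero, and
\[ T_{i_m}^{\e_m}\cdots T_{i_1}^{\e_1}(a)\in\bbR e_j. \]
Theorem~\ref{th:intro-real} is the case $\theta=0$ of the following result.

\begin{thm}\label{th:test}
A positive real root is $\theta$-admissible if and only if it is the class of a $\theta$-semistable exceptional $A$-module. In particular, admissibility depends neither on the descent nor on $q$.
\end{thm}

\begin{proof}
We may assume $\theta(a)=0$. Set $\eta:=N\theta+\theta_a$ for a large integer $N$. We choose $N$ so that $\eta(x)$ has the sign of $\theta(x)$ whenever $\theta(x)\ne0$ and $x$ is either some $\beta_k$ or satisfies $0\le x\le a$. Then $\eta(a)=0$, and $\e_k$ is the sign of $\eta(\beta_k)$.

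Let $X$ be a $\theta$-semistable exceptional module of class $a$. It is $\eta$-stable by Lemma~\ref{le:weights}~(1), so all $\e_k$ are non-zero and $X$ is the graded module $M$ of Proposition~\ref{pr:stable}. By Lemma~\ref{le:homogeneous} we have $[M]_q=q^da$ for some $d$. Hence $a$ is $\theta$-admissible.

Conversely, suppose that $a$ is $\theta$-admissible, and let $M$ be the graded $\eta$-stable module of Proposition~\ref{pr:stable}. As the $T_i$ are invertible, $a$ and $[M]_q$ are proportional. Thus $\eta([M]_q)=0$, and $M$ is an $A$-module by Lemma~\ref{le:homogeneous}. It is $\theta$-semistable by the choice of $N$. Finally, $D:=\End_A(M)$ is a division algebra and $\Ext^1_A(M,M)$ is a vector space over $D$. Its $k$-dimension is less than that of $D$, since $\langle a,a\rangle>0$. So it vanishes and $M$ is exceptional.
\end{proof}

\begin{exm}
Consider the quiver $1\rightrightarrows2\rightrightarrows3$ and take $q=2$. The real root $(1,8,4)$ has the descent $(2,3,2)$, on whose roots $\theta_a$ takes the values $6,-4,-14$. We find
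\[ T_2^{-1}T_3^{-1}T_2(1,8,4)=(1,0,0), \]
so it is a Schur root. The real root $(3,12,4)$ has the descent $(2,1,3,2)$, with values $2,28,-20,14$. Here
\[ T_2T_3^{-1}T_1T_2(3,12,4)=(-14,-40,-4), \]
so it is not a Schur root.
\end{exm}

\subsection*{Exceptional sequences}

\begin{cor}\label{co:sequences}
An exceptional sequence $(a_1,\ldots,a_r)$ of positive real roots is a real exceptional sequence if and only if $a_r$ is $0$-admissible and $a_i$ is $\langle a_j,-\rangle$-admissible for all $i<j$.
\end{cor}

\begin{proof}
Either condition implies that each $a_i$ is the class of an exceptional module $X_i$, unique up to isomorphism. By Lemma~\ref{le:weights}~(2) and Theorem~\ref{th:test}, the root $a_i$ is $\langle a_j,-\rangle$-admissible if and only if $X_i\in X_j^\perp$. Now use Theorem~\ref{th:HK}~(1).
\end{proof}

\begin{exm}
We revisit Schofield's example, treated in \cite[Example~6.4]{HK2016}. The quiver has arrows $1,2\to3\to4\to5\to6,7$, and the roots are
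\[ x=(1,1,2,1,2,1,1) \quad\text{and}\quad y=e_3+e_4+e_5. \]
We have $\langle x,y\rangle=0$. The descent $(5,4)$ of $y$ has roots $e_5$ and $e_4+e_5$, and the weight $\langle x,-\rangle$ gives $\e_1=1$ and $\e_2=-1$. Since
\[ T_4^{-1}T_5(y)=e_3+(1-q)(e_4+e_5), \]
the pair $(y,x)$ is not a real exceptional sequence.
\end{exm}

\subsection*{Imaginary roots}

In this subsection $A$ is the path algebra of an acyclic quiver over an algebraically closed field. A \emph{Schur root} is a vector $a$ such that the general module of class $a$ is indecomposable. We use two classical results.

First, a general module of any class is a direct sum of modules $X_i$ whose classes are roots, with $\End_A(X_i)=k$ and $\Ext^1_A(X_i,X_j)=0$ for $i\ne j$; see \cite{Ka1982}. Second, a general module whose class $a$ is a Schur root is $\theta_a$-stable \cite[Theorem~6.1]{Sc1992}.

A proper multiple of a root $b$ with $(b,b)=0$ is never a Schur root \cite{Ka1982}, so we exclude such vectors.

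\begin{lem}\label{le:summand}
Let $a$ be a positive imaginary root which is not a proper multiple of an isotropic root. If $a$ is not a Schur root, then a general module $X$ of class $a$ has an exceptional summand $G$ with $\Ext^1_A(G,X)=0=\Ext^1_A(X,G)$.
\end{lem}

\begin{proof}
Write $X=X_1\oplus\cdots\oplus X_r$ as above, with $r\ge2$. A summand whose class is real has the required properties, so suppose that all classes are imaginary. Choose $u\in W$ such that the positive roots $b_j:=u[X_j]$ satisfy $(b_1,e_i)\le0$ for all $i$. Let $J$ be the support of $b_1$.

For $j>1$ we have $(b_1,b_j)\ge0$. Hence $(b_1,e_i)=0$ for every $i$ in the support $J_j$ of $b_j$, and such a vertex either lies in $J$ or is not adjacent to $J$. The root $u(a)$ has connected support, so $J_j\subseteq J$.

The restriction $b'$ of $b_1$ to $J_j$ satisfies $(b',e_i)\ge0$ for $i\in J_j$, and one of these inequalities is strict if $J_j\ne J$. In that case $J_j$ is of Dynkin type by \cite[Theorem~4.3]{Ka1990}, which is impossible as it supports an imaginary root. So $J_j=J$, and $J$ is of affine type by the same theorem. All the $b_j$ are then multiples of one isotropic root, contrary to the assumption on $a$.
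\end{proof}

Let $\height$ denote the sum of the coordinates.

\begin{thm}\label{th:imaginary}
Let $a$ be a positive imaginary root which is not a proper multiple of an isotropic root, and fix a descent of $a$. Then $a$ fails to be a Schur root if and only if some root $\beta$ of this descent satisfies
\begin{enumerate}
\item $\langle a,\beta\rangle>0$ and $\langle\beta,a\rangle>0$, and
\item $\beta$ is admissible for the weight $\height(\beta)\,\theta_a-\theta_a(\beta)\height$.
\end{enumerate}
\end{thm}

\begin{proof}
The roots of the descent are positive. For suppose that $\beta_k$ is negative. Then $-\beta_k$ is a positive root sent to $-e_{i_k}$ by $s_{i_{k-1}}\cdots s_{i_1}$, so it equals some $\beta_l$ with $l<k$. This is impossible, since $(a,\beta_l)$ and $(a,\beta_k)$ are both positive.

Consider the slope $\mu=\theta_a/\height$. By Theorem~\ref{th:test}, condition (2) says that $\beta$ is the class of an exceptional module which is semistable for $\mu$. Let $X$ be a general module of class $a$.

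Suppose that such a module $Y$ exists and that (1) holds. Then there are non-zero maps $Y\to X$ and $X\to Y$. If $a$ is a Schur root, then $X$ is stable of slope zero, and these maps force $\mu(Y)=0$. The first map is then surjective. So the composite $Y\to X\to Y$ is non-zero, hence invertible, and $X\cong Y$. This is impossible, since $a$ is imaginary.

Now suppose that $a$ is not a Schur root, and take $G$ as in Lemma~\ref{le:summand}. Let $U\subseteq G$ be the first step of its Harder--Narasimhan filtration for $\mu$. Then $\Hom_A(U,G/U)=0$ and $\Ext^1_A(U,G)=0$, so $U$ is rigid. Dually, the last factor $V$ of the filtration is rigid.

If $\mu(U)\ge0$, let $\beta$ be the class of an indecomposable summand $Y$ of $U$. Then $Y$ is exceptional and semistable of slope $\mu(U)$. It embeds into $X$ and satisfies $\Ext^1_A(Y,X)=0$, so $\langle a,\beta\rangle\ge\langle\beta,a\rangle>0$. If $\mu(U)<0$, then $\mu(V)<0$. Dually, the class $\beta$ of an indecomposable summand of $V$ satisfies $\langle\beta,a\rangle>\langle a,\beta\rangle>0$.

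In both cases $\beta$ satisfies (1) and (2). Let $u:=s_{i_1}\cdots s_{i_m}$ be given by the descent. Then $(u^{-1}a,u^{-1}\beta)>0$, whereas $(u^{-1}a,e_i)\le0$ for all $i$. So $u^{-1}\beta$ is negative, and $\beta$ is a root of the descent.
\end{proof}

\section{Non-crossing partitions}

We return to an arbitrary generalised Cartan lattice. For $w\in W$ define the weight
\[ \vartheta_w:=\langle\delta(w^{-1}c),-\rangle. \]
A letter in a reduced word for $w$ is \emph{marked} if its inversion is $\vartheta_w$-admissible. We will see that for $w\le c$ the marked letters pick out the subcategory $\C(w)$.

\begin{lem}\label{le:injectives}
Let $w\le c$, and let $F=(f_1,\ldots,f_r)$ be as in Theorem~\ref{th:HK}~(2). Then the roots $p_j:=s_{f_1}\cdots s_{f_{j-1}}(f_j)$ are the classes of the indecomposable injective objects of $\C(w)$. Moreover, $\delta(w)$ is the class of a rigid module $R$ with $R^\perp=\C(w)^\perp$.
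\end{lem}

\begin{proof}
In forming $p_j$, the reflection $s_{f_i}$ is applied to a combination $x$ of $f_{i+1},\ldots,f_j$. As $\langle x,f_i\rangle=0$, it produces a vector $x'$ with $\langle f_i,x'\rangle=0$. The later reflections add multiples of $f_1,\ldots,f_{i-1}$, which does not affect this. So $\langle f_i,p_j\rangle=0$ for $i<j$. For $i\ge j$ we have $\langle f_i,p_j\rangle=\langle f_i,f_j\rangle$.

The injective envelope $I_j$ in $\C(w)$ of the $j$th simple object has the same pairings with the $f_i$. The form is non-degenerate on $\bbZ F$, so $p_j=[I_j]$.

Write $\delta(s_{f_j})=h_jf_j$ with $h_j>0$. Then $\delta(w)=\sum_jh_jp_j$ by \eqref{eq:cocycle}, and we take $R:=\bigoplus_jI_j^{h_j}$. This module is rigid, since $\C(w)$ is closed under extensions. Every object of $\C(w)$ is the kernel of an epimorphism between injective objects, so $R^\perp=\C(w)^\perp$.
\end{proof}

\begin{prop}\label{pr:marked}
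Let $w\le c$. The inversions of the marked letters in a reduced word for $w$ are $p_1,\ldots,p_r$. Deleting these letters leaves a word for the identity.
\end{prop}

\begin{proof}
Apply Lemma~\ref{le:injectives} to $w^{-1}c$. Together with Lemma~\ref{le:weights}~(2) and Theorem~\ref{th:HK}~(2), it shows that the non-zero objects of $\C(w)$ are precisely the $\vartheta_w$-semistable modules. By Theorem~\ref{th:test}, a letter is therefore marked if and only if its inversion is the class of an exceptional object of $\C(w)$.

Let $W'$ and $\Phi'\subseteq\Phi$ be the Weyl group and the real roots of $(\bbZ F,F)$. The two notions of positivity agree on $\Phi'$, since the $f_i$ are positive. The class of an exceptional object of $\C(w)$ lies in $\Phi'$, by Theorem~\ref{th:HK}~(1) for this lattice. Also, $N(w)\cap\Phi'$ is the set of inversions of the Coxeter element $w$ of $W'$, which is $\{p_1,\ldots,p_r\}$. Each $p_j$ is the class of an exceptional object. This proves the first claim, and shows that a letter is marked precisely when its inversion lies in $\Phi'$.

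Let $u_k$ be the product of the first $k$ letters, and $z_k$ the product of the unmarked ones among them. We show by induction that $u_k\in W'z_k$ and that $z_k^{-1}$ keeps the positive roots of $\Phi'$ positive. Let $s_i$ be the $k$th letter, with inversion $\gamma=u_{k-1}(e_i)$.

If the letter is marked, then $u_k=s_\gamma u_{k-1}$ and $z_k=z_{k-1}$, so both assertions persist. Otherwise $z_{k-1}(e_i)\notin\Phi'$ and $z_k=z_{k-1}s_i$. Both assertions persist again, because $e_i$ is the only positive root made negative by $s_i$.

At the end we obtain an element of $W'$ which preserves the positive roots of $\Phi'$. It is the identity by Theorem~\ref{th:HK}~(3).
\end{proof}

\begin{thm}\label{th:nc}
Let $w\in W$, and choose reduced words for $w$ and $w^{-1}c$. Then $w\le c$ if and only if these words have $n$ marked letters in total, and each becomes a word for the identity when its marked letters are deleted.
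\end{thm}

\begin{proof}
Necessity is Proposition~\ref{pr:marked}, applied to $w$ and to $w^{-1}c$. Conversely, deleting a letter from a word multiplies its value by a reflection. So the conditions imply $\ell(w)+\ell(w^{-1}c)\le n=\ell(c)$, and hence $w\le c$.
\end{proof}

\begin{cor}\label{co:poly}
There is an algorithm which, given the Gram matrix of $(\Ga,E)$ and a word for $w\in W$, decides in polynomial time whether $w\le c$. If so, it returns the classes of the indecomposable injective objects of $\C(w)$.
\end{cor}

\begin{proof}
Let $m$ be the length of the given word. A reduced word for an element $v$ is found by repeatedly looking for $i$ with $v^{-1}(e_i)<0$. So we obtain reduced words for $w$ and $w^{-1}c$, of length at most $m+n$. The two weights are computed from \eqref{eq:cocycle}.

Each inversion $\gamma$ of these words satisfies $|s_\gamma|<2(m+n)$. By Lemma~\ref{le:depth}, its descent has fewer than $m+n$ steps. We run the test with $q=2$. All vectors which occur are obtained from simple roots by sums and by $O(m+n)$ applications of the matrices $s_i$ and $T_i^{\pm1}$, so their entries have polynomially many digits. Finally, a word represents the identity if and only if its matrix is the identity.
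\end{proof}

\section{The absolute order}

We now prove Theorem~\ref{th:intro-np}. Every right-angled Coxeter group is the Weyl group of a generalised Cartan lattice: take $d_i=1$, and $d_{ij}=2$ or $0$ according as $s_is_j$ has infinite order or order two.

\subsection*{Pairings}

Let $W$ be right-angled. A \emph{pairing} of a word is a set of disjoint pairs of positions with two properties. The letters in each pair are equal, and the letters of any two interleaving pairs are distinct and commute. The following lemma is a form of Dyer's deletion formula; compare \cite{Dy2001,BGKM2016}.

\begin{lem}\label{le:pairing}
The absolute length of the value of a word is the least number of positions left unpaired by a pairing of that word.
\end{lem}

\begin{proof}
Denote this least number by $d$. Suppose first that all positions are paired, and take a pair at minimal distance. The letters between its ends belong to pairs interleaving with it, so it can be cancelled. By induction the word represents the identity. Deleting the unpaired letters therefore gives $\ell\le d$.

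Swapping adjacent distinct commuting letters does not change $d$, and inserting a factor $ss$ does not increase it. Now remove such a factor from a paired word. If both its letters have partners elsewhere, we pair these partners with each other. This is allowed, since a pair interleaving with the new one interleaves with one of the old ones. If just one of its letters has a partner elsewhere, we leave that partner unpaired. In no case does the number of unpaired positions increase.

So $d$ is a function on $W$. It is subadditive, and it is at most $1$ on reflections, as one sees from a palindromic word. Hence $d\le\ell$.
\end{proof}

\begin{lem}\label{le:power}
In the free product of three groups $\langle y\rangle$, $\langle y'\rangle$, $\langle y''\rangle$ of order two we have $\ell((yy'y'')^m)\ge|m|+2$ for $m\ne0$.
\end{lem}

\begin{proof}
We may assume $m>0$. Write the $3m$ letters around a circle, and draw the $p$ pairs of a pairing as disjoint chords. They cut the disc into $p+1$ regions.

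Each arc between neighbouring letters advances the letter by one step in the cyclic order $y,y',y''$, whereas a chord does not change it. So the number of arcs on the boundary of each region is a positive multiple of three. Thus $3m\ge3(p+1)$, and the number $3m-2p$ of unpaired positions is at least $m+2$.
\end{proof}

\subsection*{A reduction from independent sets}

Let $W$ be the right-angled Coxeter group with generators $x_p,y_p,y'_p,y''_p$ for $0\le p\le20$. The four generators with a given index $p$ pairwise do not commute, and $x_0$ does not commute with any $x_p$ for $p\ge1$. All other pairs commute. Set $g_p:=y_py'_py''_p$.

Let $G=(V,\mathcal E)$ be a planar graph of maximal degree at most three, and let $\alpha(G)$ be the largest size of an independent set. Deciding whether $\alpha(G)\ge r$ is NP-complete for such graphs \cite{GJ1977}.

By \cite{Ya1989} one can find in polynomial time a linear order on $V$ and a partition of $\mathcal E$ into four sets, none of which contains two interleaving edges. Each edge meets at most four others, so each of these sets splits greedily into five matchings. We obtain matchings $\mathcal E_1,\ldots,\mathcal E_{20}$, each without interleaving edges.

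We build a word by going through the vertices $v$ in order. For each $v$ we write a \emph{block}, consisting of a letter $x_0$, then a letter $x_p$ for each edge in $\mathcal E_p$ containing $v$, and then another $x_0$. Directly after the block we write a \emph{spare} letter $x_p$ for each edge in $\mathcal E_p$ whose smaller end is $v$.

This word has $K:=2|V|+3|\mathcal E|$ letters. They fall into \emph{classes}: two letters $x_0$ for each vertex, and three letters $x_p$ for each edge in $\mathcal E_p$. Pairs taken from two different classes with the same index $p$ never interleave. Number the classes $1,2,\ldots$, and replace each letter $x_p$ of class $j$ by the reflection
\[ t_j:=g_p^{Kj}\,x_p\,g_p^{-Kj}. \]
The result is a word of polynomial length. Let $w_G\in W$ be its value.

\begin{prop}\label{pr:np}
We have $\ell(w_G)=2|V|+|\mathcal E|-2\alpha(G)$.
\end{prop}

\begin{proof}
Let $S$ be an independent set of size $\alpha(G)$. For each $v\in S$, pair the two factors $t_j$ of its class. For each edge, choose an end outside $S$, and pair the factor in the block of that end with the spare one.

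Two of these pairs can interleave only if they have distinct non-zero indices $p$, and then the reflections commute. So after deleting the unpaired factors the product cancels, as in the proof of Lemma~\ref{le:pairing}. Thus
\[ \ell(w_G)\le K-2(|\mathcal E|+\alpha(G))=2|V|+|\mathcal E|-2\alpha(G). \]

Conversely, take a pairing of the full word with $\ell(w_G)\le K$ unpaired positions. Suppose that it pairs two letters $x_p$ of different classes $j$ and $j'$. The letters $y_p,y'_p,y''_p$ between them can only be paired among themselves, and their product is $g_p^{\pm K(j-j')}$. By Lemmas~\ref{le:pairing} and \ref{le:power}, more than $K$ of them are unpaired. This is a contradiction.

So the letters $x_p$ are paired within their classes, and each class contains at most one pair. Let $S$ be the set of vertices whose class contains a pair. If both ends of an edge lie in $S$, then the class of that edge contains no pair, since such a pair would interleave with a pair of letters $x_0$.

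Let $e(S)$ be the number of edges with both ends in $S$. Removing one end of each of them leaves an independent set, so $|S|-e(S)\le\alpha(G)$. Hence there are at most $|\mathcal E|+\alpha(G)$ pairs of letters $x_p$. At least $K-2(|\mathcal E|+\alpha(G))$ positions are therefore unpaired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro-np}]
By Lemma~\ref{le:pairing}, a pairing is a certificate for $\ell(w)\le r$, so the problem lies in NP. It is NP-hard by Proposition~\ref{pr:np}.

Now suppose that we can decide $t\le w$ for reflections $t$. Given a word for $w\ne1$, deleting a letter gives a word for $tw$, with $t$ an explicit reflection. By Lemma~\ref{le:pairing} we have $\ell(tw)=\ell(w)-1$, that is $t\le w$, for at least one letter. Finding such a letter and repeating computes $\ell(w)$ with a quadratic number of queries.
\end{proof}

\end{document}
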